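\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\SS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}
\title{QUANTIZATION OF SLODOWY SLICES BY COUNTING DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorem of Premet and Gan--Ginzburg on the quantization of
Slodowy slices by elementary linear algebra. The main step is the
rank--nullity formula. The same count yields Skryabin's equivalence.
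\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{}
Consider an $\mathfrak{sl}_2$-triple $(e,h,f)$, with $e\neq 0$, in a
complex semisimple Lie algebra $\g$. We scale the Killing form so that
$(e,f)=1$ and use it to identify $\g^*$ with $\g$. Orthogonal complements
for this form are denoted by $V^\perp$. Put
\[
\chi=(e,-),\qquad \s=\Ker\ad f,\qquad \SS=e+\s .
\]
The \emph{Slodowy slice} $\SS$ is a Poisson variety (see
\S\ref{sec:poisson}). Our purpose is to give an elementary proof that
$\C[\SS]$ is quantized by the following algebra.

\subsection{}\label{setup}
Write $\g(i)$ for the $i$-eigenspace of $\ad h$, and $\g(\le i)$ for
$\bigoplus_{j\le i}\g(j)$. The space $\g(-1)$ is symplectic for the form
$\chi([-,-])$. Given an isotropic subspace $\ell\subset\g(-1)$, with
symplectic orthogonal $\ell'\supset\ell$, set
\[
\m=\ell\oplus\g(\le-2),\qquad \n=\ell'\oplus\g(\le-2).
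\]
Since $\chi$ vanishes on $\g(i)$ for $i\ne-2$, we have
\begin{equation}\label{basic}
[\n,\n]\subset\g(\le-2)\subset\m\subset\n,\qquad \chi([\n,\m])=0 .
\end{equation}
Let $I\subset U\g$ be the left ideal generated by the elements
$y-\chi(y)$, $y\in\m$. By \eqref{basic} it is stable under $\ad\n$, so we
may define
\[
Q=U\g/I,\qquad H=Q^{\ad\n}.
\]
We write $Q_\ell$, $H_\ell$ when the choice of $\ell$ matters. For
$y\in\m$ and $w\in U\g$ one has $(y-\chi(y))w\equiv[y,w]\pmod I$. Hence
$Iw\subset I$ whenever $w+I\in H$, and the rule $(u+I)(w+I)=uw+I$ makes
$H$ an algebra and $Q$ a $(U\g,H)$-bimodule.

Theorem \ref{main} below says that $\gr H\cong\C[\SS]$ as graded Poisson
algebras, and that $H$ does not depend on $\ell$. The difficulty is to
show that $H$ has enough elements. We do this by imposing the equations
$[y,v]=0$ one at a time, for $y$ in a suitable basis of $\n$. Each
equation lowers the Kazhdan filtration, so the rank--nullity formula
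bounds the size of its space of solutions from below. The resulting lower
bound for $H$ equals the easy upper bound. The only inputs are the
Poincar\'e--Birkhoff--Witt (PBW) theorem and the representation theory of
$\mathfrak{sl}_2$.

\subsection{}
The theorem is due to Gan and Ginzburg \cite[Theorem 4.1]{GG}. It extends
results of Kostant \cite{Ko} for principal $e$, of Lynch \cite{Ly} for even
$e$, and of Premet \cite{Pr} for Lagrangian $\ell$. Premet's argument goes
through positive characteristic. Other approaches use BRST cohomology
\cite{BT,DK} or Fedosov quantization \cite{Lo}. For minimal $e$, Liu
\cite{Li} has recently studied $H$ and Skryabin's equivalence by means of
locally nilpotent derivations.

The proof closest to ours is that of \cite{GG}, which is also the one
followed in \cite{Wa} and adapted in \cite{GT}. It establishes an
isomorphism of varieties $\exp(\n)\times\SS\cong e+\m^\perp$, computes
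$H^\bullet(\n,\gr Q)$ from the de Rham cohomology of $\exp(\n)$, passes to
$Q$ by a spectral sequence, and compares Poisson brackets by Hamiltonian
reduction. We need none of these four steps.

We take from \cite{GG} the setting, the map $\nu$, and the comparison of
$H_0$ with $H_\ell$. The linear algebra of \S\ref{sec:dec} is essentially
that of \cite[(2.2)]{GG} and of the appendix to the arXiv version of that
paper. A comparison of Hilbert series also occurs, on the commutative
side, in the proof of \cite[Lemma 2.1]{GG}. Our lower bound, Proposition
\ref{lower}, is a filtered analogue of the classical inequality
$\dim V\le|\Gamma|\dim V^\Gamma$ for a representation of a finite
$p$-group $\Gamma$ in characteristic $p$. As far as we know, its use to
prove the theorem is new.

\section{\bf A decomposition lemma}\label{sec:dec}

\subsection{}
By $\mathfrak{sl}_2$-theory, $\s$ is a graded subspace of $\g(\le0)$ of
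dimension $\dim\g(0)+\dim\g(1)$. Its orthogonal complement is
$\s^\perp=[f,\g]$, and
\begin{equation}\label{sl2}
[e,\g]\cap\s=0,\qquad \s^\perp\cap\Ker\ad e=0 .
\end{equation}
Note that $\m\subset\n\subset\g(\le-1)\subset\s^\perp$.

\begin{Lem}\label{dec}
For each $x\in\SS$, the map $\ad x$ is injective on $\s^\perp$, and
\[
\g=[x,\s^\perp]\oplus\s,\qquad
\m^\perp=[x,\n]\oplus\s,\qquad
\n^\perp=[x,\m]\oplus\s .
\]
\end{Lem}

\begin{proof}
Suppose that $0\ne y\in\s^\perp$ and $[x,y]\in\s$. Let
$y_i\in\s^\perp\cap\g(i)$ be the highest nonzero component of $y$. As
$x-e\in\g(\le0)$, the component of $[x,y]$ in $\g(i+2)$ is $[e,y_i]$. So
$[e,y_i]\in\s$, which contradicts \eqref{sl2}. Thus $\ad x$ is injective
on $\s^\perp$ and the three sums are direct. The first equality follows by
dimension.

By \eqref{basic}, both $e$ and $x-e$ are orthogonal to $[\n,\m]$. Hence
$[x,\n]\subset\m^\perp$ and $[x,\m]\subset\n^\perp$. Also
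$\s\subset\n^\perp\subset\m^\perp$. The other two equalities now follow
from
\[
\dim\m+\dim\n=\dim\g(-1)+2\dim\g(\le-2)=\dim\g-\dim\s .\qedhere
\]
\end{proof}

\section{\bf The Poisson bracket on $\SS$}\label{sec:poisson}

\subsection{}
For $A\in\C[\g]$, let $\nabla_xA\in\g$ be the vector corresponding to the
differential $d_xA$. The Poisson bracket on $\C[\g]$ is
\[
\{A,B\}(x)=(x,[\nabla_xA,\nabla_xB])=d_xB([x,\nabla_xA]).
\]
Let $F\in\C[\SS]$ and $x\in\SS$. The vectors $u\in\g$ with
$(u,-)|_{\s}=d_xF$ form a coset of $\s^\perp$. By Lemma \ref{dec}, exactly
one of them, $u_F$, satisfies $[x,u_F]\in\s$. The bracket on $\SS$ is
Dirac's:
\begin{equation}\label{dirac}
\{F,F'\}_{\SS}(x)=d_xF'([x,u_F]).
\end{equation}

This is the bracket of \cite[\S3.1]{GG}, whose symplectic leaves are cut
out on $\SS$ by the adjoint orbits. Indeed, Lemma \ref{dec} shows that the
orbit $\O$ of $x$ is transversal to $\SS$, so
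$T_x(\O\cap\SS)=[x,\g]\cap\s$. For $w$ in this space, the Kirillov--Kostant
form $\Omega([x,v],[x,u])=(x,[v,u])$ satisfies
$\Omega(w,[x,u_F])=d_xF(w)$. As $d_xF$ can be any linear form on $\s$, we
see that $\Omega$ is nondegenerate on $T_x(\O\cap\SS)$, and that $[x,u_F]$
is the Hamiltonian vector of $F|_{\O\cap\SS}$ at $x$. (That
\eqref{dirac} is polynomial in $x$ will come out of \S\ref{end}.)

\subsection{}
Put $X=e+\m^\perp\supset\SS$. For $y\in\n$, the vector field
$x\mapsto[x,y]$ is tangent to $X$, by \eqref{basic}. Let $\C[X]^\n$ be the
algebra of polynomials on $X$ killed by all these vector fields.

\begin{Lem}\label{bracket}
If the restrictions of $A,B\in\C[\g]$ to $X$ lie in $\C[X]^\n$, then
$\{A|_\SS,B|_\SS\}_\SS=\{A,B\}|_\SS$.
\end{Lem}

\begin{proof}
Let $x\in\SS$ and $u=\nabla_xA$. The hypothesis gives $(u,[x,\n])=0$, that
is, $[x,u]\in\n^\perp$. By Lemma \ref{dec}, $[x,u+p]\in\s$ for some
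$p\in\m$. Since $\m\subset\s^\perp$, we have $u+p=u_F$ for $F=A|_\SS$.
Hence
\[
\{A|_\SS,B|_\SS\}_\SS(x)=d_xB([x,u])+d_xB([x,p]).
\]
The first term is $\{A,B\}(x)$, and the second is zero because $p\in\n$.
\end{proof}

\section{\bf The Kazhdan filtration}\label{sec:kaz}

\subsection{}
Assign to the elements of $\g(i)$ the \emph{Kazhdan degree} $i+2$. This
grades $S\g=\C[\g]$. Let $F_kU\g$ be the span of the products of
homogeneous elements of $\g$ of total degree at most $k$. Then
$[F_iU\g,F_jU\g]\subset F_{i+j-2}U\g$, and the PBW theorem gives
$\gr U\g=\C[\g]$ as graded Poisson algebras. The quotient $Q$ and its
subspace $H$ receive the induced filtrations.

Take a homogeneous basis $z_1,\dots,z_b$ of $\m$ and extend it by
homogeneous vectors $x_1,\dots,x_a$ to a basis of $\g$. We have
$\chi(z_j)=0$ unless $z_j$ has Kazhdan degree $0$. So the ordered monomials
$x^\alpha(z-\chi(z))^\beta$ of degree at most $k$ form a basis of
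$F_kU\g$. The monomials with $\beta\neq0$ span $I$. Therefore
\[
\gr Q=\C[\g]\big/\big(z_1-\chi(z_1),\dots,z_b-\chi(z_b)\big)=\C[X].
\]
Every $x_j$ has positive degree, so $F_kQ$ is finite dimensional, and zero
for $k<0$.

If $X$ is identified with $\m^\perp$ by translation, the linear
coordinates along $\m^\perp\cap\g(j)$ have degree $2-j$. The same rule
defines the Kazhdan grading of $\C[\SS]$, and restriction
$\C[X]\to\C[\SS]$ is graded.

\subsection{}
An element $y\in\n\cap\g(-d)$ has Kazhdan degree $2-d$, so
\begin{equation}\label{drop}
(\ad y)(F_kQ)\subset F_{k-d}Q .
\end{equation}
The operator induced on $\gr Q=\C[X]$ is $\{y,-\}$, the derivative along
$x\mapsto[x,y]$. Thus $\gr H$ is a graded subalgebra of $\C[X]^\n$. The
commutator in $H$ gives it a Poisson bracket of degree $-2$. Restricting
functions from $X$ to $\SS$, we obtain a homomorphism of graded algebras
\[
\nu:\gr H\longrightarrow\C[\SS].
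\]

\begin{Thm}[Premet, Gan--Ginzburg]\label{main}
For every isotropic $\ell\subset\g(-1)$, the map $\nu$ is an isomorphism
of graded Poisson algebras. The projection $Q_0\to Q_\ell$ restricts to an
isomorphism of filtered algebras $H_0\to H_\ell$; in particular, $H_\ell$
does not depend on $\ell$.
\end{Thm}

\section{\bf Counting $\n$-invariants}\label{sec:count}

\subsection{}\label{squeeze}
For a subspace $V\subset Q$, put $F_kV=V\cap F_kQ$ and
$P(V)=\sum_{k\ge0}(\dim F_kV)\,t^k$. Define $P(\C[\SS])$ in the same way,
filtering $\C[\SS]$ by Kazhdan degree. Inequalities between power series
are understood coefficientwise.

Fix a basis $y_1,\dots,y_r$ of $\n$ with $y_i\in\g(-d_i)$ and
$d_1\ge\dots\ge d_r\ge1$, and set
\[
\Pi=\prod_{i=1}^r\frac1{1-t^{d_i}} .
\]
By Lemma \ref{dec} at $x=e$, the vectors $[e,y_i]\in\g(2-d_i)$ form a
basis of a complement to $\s$ in $\m^\perp$. So $\C[X]$ is a polynomial
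ring over $\C[\SS]$ in variables of degrees $d_1,\dots,d_r$, and
\begin{equation}\label{PQ}
P(Q)=\Pi\cdot P(\C[\SS]).
\end{equation}
We will prove two bounds on the size of $H$.

\begin{Prop}\label{upper}
The map $\nu$ is injective. In particular, $P(H)\le P(\C[\SS])$.
\end{Prop}

\begin{Prop}\label{lower}
We have $P(Q)\le\Pi\cdot P(H)$.
\end{Prop}

Since $\Pi$ has nonnegative coefficients, they combine with \eqref{PQ} to
give
\begin{equation}\label{chain}
P(Q)\le\Pi\cdot P(H)\le\Pi\cdot P(\C[\SS])=P(Q).
\end{equation}
Hence $P(H)=P(\C[\SS])$, and the injective graded map $\nu$ is bijective.

\subsection{}
We prove Proposition \ref{upper}. Suppose that a nonzero $A\in\C[X]^\n$
vanishes on $\SS$. Let $A_0\ne0$ be the homogeneous part of lowest
ordinary degree of the polynomial $z\mapsto A(e+z)$ on $\m^\perp$. For
$y\in\n$, this polynomial is killed by the vector field
$z\mapsto[e,y]+[z,y]$. The first summand lowers ordinary degree by one and
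the second preserves it, so the derivative of $A_0$ along $[e,y]$ is zero.
Thus $A_0$ is invariant under translation by $[e,\n]$. It also vanishes on
$\s$. Since $\m^\perp=[e,\n]\oplus\s$, we get $A_0=0$, a contradiction.

\subsection{}\label{ranknullity}
We prove Proposition \ref{lower}. Let $Q^i\subset Q$ be the common kernel
of $\ad y_1,\dots,\ad y_i$, so that $Q^0=Q$ and $Q^r=H$. For $j<i$, the
bracket $[y_j,y_i]$ lies in $\g(-d_j-d_i)$, hence in the span of
$y_1,\dots,y_{i-1}$. It follows that $\ad y_i$ preserves $Q^{i-1}$. By
\eqref{drop}, there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow F_kQ^i\longrightarrow F_kQ^{i-1}
\xrightarrow{\ \ad y_i\ }F_{k-d_i}Q^{i-1}.
\end{equation}
So $\dim F_kQ^{i-1}-\dim F_{k-d_i}Q^{i-1}\le\dim F_kQ^i$ for all $k$,
that is, $(1-t^{d_i})P(Q^{i-1})\le P(Q^i)$. Multiplying by
$1+t^{d_i}+t^{2d_i}+\cdots$, we obtain
\begin{equation}\label{step}
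P(Q^{i-1})\le\frac{P(Q^i)}{1-t^{d_i}} .
\end{equation}
Applying this for $i=1,\dots,r$ proves the proposition.

\subsection{}\label{end}
It remains to treat the bracket and the dependence on $\ell$. Let
$a\in F_iU\g$ and $b\in F_jU\g$ represent elements of $H$, and let
$A,B\in\C[\g]$ be their symbols in degrees $i$ and $j$. The corresponding
elements of $\gr H$ are $A|_X,B|_X\in\C[X]^\n$. Their bracket in $\gr H$
is the restriction to $X$ of the symbol of $ab-ba$ in degree $i+j-2$,
namely $\{A,B\}|_X$. By Lemma \ref{bracket}, $\nu$ preserves brackets.

Passing from the subspace $0$ to $\ell$ enlarges $\m$ and shrinks $\n$.
So the projection $Q_0\to Q_\ell$ restricts to a homomorphism of filtered
algebras $H_0\to H_\ell$. Its associated graded map commutes with the two
maps $\nu$, since each of them restricts to $\SS$ the symbol of a
representative in $U\g$. It is therefore bijective. The filtrations vanish
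in negative degrees, so $F_kH_0\to F_kH_\ell$ is bijective for all $k$.
Theorem \ref{main} is proved.

\section{\bf Skryabin's equivalence}

\subsection{}
The count above also yields Skryabin's theorem \cite{Sk}; compare
\cite[Theorem 6.1]{GG}. Assume that $\ell$ is Lagrangian, so $\m=\n$. Let
$\mathcal C$ be the category of $U\g$-modules on which $y-\chi(y)$ is
locally nilpotent for every $y\in\m$. On $Q$ this element acts as $\ad y$,
so $Q\otimes_HV$ lies in $\mathcal C$ for every left $H$-module $V$. For
$E\in\mathcal C$, the common kernel $\Wh(E)$ of the elements $y-\chi(y)$
is a left $H$-module.

\begin{Thm}[Skryabin]
The functors $Q\otimes_H-$ and $\Wh$ are inverse equivalences between the
category of left $H$-modules and $\mathcal C$. Both preserve finite
generation.
\end{Thm}

\subsection{}
Put $\delta_i=y_i-\chi(y_i)$. For $E\in\mathcal C$, let $E^i$ be the
common kernel of $\delta_1,\dots,\delta_i$. As in \S\ref{ranknullity},
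$\delta_i$ preserves $E^{i-1}$. We argue with one $\delta_i$ at a time, as
in the usual proof of Kashiwara's theorem on $\mathcal D$-modules.

Equality in \eqref{chain} forces equality in \eqref{step} for every $i$.
So the last map in \eqref{exact} is onto, and we have exact sequences of
right $H$-modules
\begin{equation}\label{ses}
0\longrightarrow Q^i\longrightarrow Q^{i-1}
\xrightarrow{\ \delta_i\ }Q^{i-1}\longrightarrow0 .
\end{equation}
The kernels of the powers of $\delta_i$ exhaust $Q^{i-1}$, and by
\eqref{ses} their successive quotients are isomorphic to $Q^i$. Starting
from $Q^r=H$, we deduce that every $Q^i$ is free over $H$. Hence
\eqref{ses} splits, and stays exact after tensoring with any left
$H$-module $V$. Induction on $i$ now shows that
$(Q\otimes_HV)^i=Q^i\otimes_HV$ and that $\delta_i$ is surjective on
$(Q\otimes_HV)^{i-1}$. For $i=r$ we get $\Wh(Q\otimes_HV)=V$.

Now let $E\in\mathcal C$, put $D=Q\otimes_H\Wh(E)$, and let
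$\varphi:D\to E$ be the action map. We have just seen that
$\varphi:D^r\to E^r$ is bijective. Assume that $\varphi:D^i\to E^i$ is
bijective. The kernel of $\varphi$ on $D^{i-1}$ is $\delta_i$-stable and
meets $D^i$ trivially, so it is zero by local nilpotence. Next, let
$v\in E^{i-1}$ with $\delta_i^kv=0$. By induction on $k$ we may assume
that $\delta_iv\in\varphi(D^{i-1})$. As $\delta_i$ is surjective on
$D^{i-1}$, we can write $\delta_iv=\varphi(\delta_iw)$ with
$w\in D^{i-1}$. Then $v-\varphi(w)\in E^i=\varphi(D^i)$, so
$v\in\varphi(D^{i-1})$. Thus $\varphi:D^{i-1}\to E^{i-1}$ is bijective.
Descending to $i=0$, we see that $\varphi$ is an isomorphism.

Finally, $\mathcal C$ is closed under submodules, so the equivalence
identifies lattices of submodules. A module is finitely generated exactly
when it is not a directed union of proper submodules. This gives the last
assertion.

\begin{thebibliography}{GG}

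\bibitem[BT]{BT} J. de Boer, T. Tjin, \emph{Quantization and
representation theory of finite $W$ algebras}, Comm. Math. Phys.
\textbf{158} (1993), 485--516.

\bibitem[DK]{DK} A. De Sole, V. Kac, \emph{Finite vs affine
$W$-algebras}, Jpn. J. Math. \textbf{1} (2006), 137--261.

\bibitem[GG]{GG} W. L. Gan, V. Ginzburg, \emph{Quantization of Slodowy
slices}, Int. Math. Res. Not. (2002), no.~5, 243--255;
arXiv:math/0105225.

\bibitem[GT]{GT} S. M. Goodwin, L. W. Topley, \emph{Modular finite
$W$-algebras}, arXiv:1705.06223.

\bibitem[Ko]{Ko} B. Kostant, \emph{On Whittaker vectors and
representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Li]{Li} G. Liu, \emph{Root vector localization and minimal
nilpotent finite $W$-algebras}, arXiv:2611.05855.

\bibitem[Lo]{Lo} I. Losev, \emph{Quantized symplectic actions and
$W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 35--59.

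\bibitem[Ly]{Ly} T. E. Lynch, \emph{Generalized Whittaker vectors and
representation theory}, Ph.D. thesis, MIT, 1979.

\bibitem[Pr]{Pr} A. Premet, \emph{Special transverse slices and their
enveloping algebras}, Adv. Math. \textbf{170} (2002), 1--55.

\bibitem[Sk]{Sk} S. Skryabin, \emph{A category equivalence}, appendix to
\cite{Pr}.

\bibitem[Wa]{Wa} W. Wang, \emph{Nilpotent orbits and finite
$W$-algebras}, arXiv:0912.0689.

\end{thebibliography}

\end{document}
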